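# A Rigorous Classification of Spherically Symmetric Self-Similar Perfect Fluids with Positive or Negative Pressure

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the shock-free, spherically symmetric, self-similar solutions of Einstein's equations with $p=\alpha\mu$, for every $-1<\alpha<1$ other than $0$ and $-1/3$. No power-law form or convergence is assumed, and the mass may have either sign. We prove that every solution tends to one of an explicit list of asymptotic states, and that every state on the list occurs. The list contains new families with $-1/3<\alpha<0$. A maximally extended solution occupies at most four comoving charts and changes between subsonic and supersonic flow at most four times. There are two cosmological consequences. For $0<\alpha<1$, every underdense asymptotically Friedmann solution passes through a sonic point to a regular centre. For every $-1<\alpha<-1/3$, there are asymptotically Friedmann black holes which grow as fast as the universe.

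## 1 Introduction

A homothetic vector reduces the spherically symmetric Einstein equations to ordinary differential equations in $z=r/t$ (Cahill & Taub 1971). The resulting similarity solutions describe naked singularities, critical collapse, voids and cosmological black holes, so one would like to know all of them. For $p=\alpha\mu$ with $\alpha>0$, Carr (2000) reviews the classification of Carr & Coley (2000a), which sorts them into asymptotically Friedmann, Kantowski-Sachs, quasi-static and Minkowski families.

That classification assumes power-law asymptotics. Carr & Coley (2000b) supported the assumption by a case analysis, but they point out that it presupposes that the velocity has a limit and that small terms have small derivatives. Goliath, Nilsson & Uggla (1998a, 1998b), following Bogoyavlensky (1977), described the case $\alpha>0$ using compact state spaces and monotone functions. Carr & Gundlach (2003) gave the corresponding causal structures. More recent rigorous work, such as that of Guo, Hadžić & Jang (2023), constructs particular solutions.

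Less is known for negative pressure. For $\alpha<-1/3$, Harada, Maeda & Carr (2008) obtained asymptotic expansions, and Maeda, Harada & Carr (2008) found black holes numerically at $\alpha=-2/3$. For $-1/3<\alpha<0$ we know only of the formal asymptotics of Carr & Coley (2000b).

Here we treat both signs of the pressure together. The starting point is that the density profile has at most one turning point between sonic points, and therefore always has a limit. The main results are as follows.

- Theorem 1 determines all possible asymptotic states. It confirms the known positive-mass families for $\alpha>0$. It also yields two families missing from the table of Carr & Coley (2000b): a two-parameter family with asymptotically constant velocity for $-1/3<\alpha<\alpha_0\approx-0.2956$, and negative-mass singularities at finite $z$ for $-1/3<\alpha<-1/7$.
- Theorem 2 limits the ways in which the pieces can be joined, allowing weak discontinuities at sonic points.
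- Theorem 3 proves the existence of the voids found numerically by Carr & Yahil (1990), for every $0<\alpha<1$ and every positive asymptotic energy.
- Theorem 4 proves the existence of the black holes of Maeda et al. (2008), for every $-1<\alpha<-1/3$.

We do not treat shocks, stability, or the degenerate values $\alpha=0,-1/3,\pm1$. Nor do we decide, for every pair of asymptotic states, whether a solution connects them.

## 2 Classification of the Similarity Solutions

### 2.1 General features and field equations

Throughout, $\mu>0$ and
$$\gamma=1+\alpha,\qquad c=1-\alpha,\qquad \delta=1+3\alpha .$$
Let $u$ be the fluid velocity, $n$ the unit radial vector orthogonal to it, $R$ the areal radius and $m$ the mass. The homothetic vector satisfies $\xi(R)=R$, $\xi(m)=m$ and $\xi(\mu)=-2\mu$. Write
$$\xi=R(au+bn),\quad U=u(R),\quad \Gamma=n(R),\quad M=\frac{2m}{R}=1+U^2-\Gamma^2,\quad W=8\pi\mu R^2. \tag{1}$$
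Then $aU+b\Gamma=1$. Since $\xi$ is a Killing vector of the radial metric divided by $R^2$, there is a function $\ell$ with $Ru(\ell)=-b$ and $Rn(\ell)=a$. All dimensionless quantities depend on $\ell$ alone, and
$$ds^2=(a\,dR-R\Gamma\,d\ell)^2-(b\,dR+RU\,d\ell)^2-R^2d\Omega^2. \tag{2}$$

Define $H$ and $G$ by $R[u,n]=Gu-Hn$. The field and conservation equations are
$$\begin{gathered}Ru(U)=\Gamma G-\tfrac12(M+\alpha W),\qquad Rn(\Gamma)=UH+\tfrac12(M-W),\\ Rn(U)=\Gamma H,\qquad Ru(\Gamma)=UG,\\ Ru(\ln\mu)=-\gamma(H+2U),\qquad \alpha Rn(\ln\mu)=-\gamma G.\end{gathered} \tag{3}$$
They imply $u(m)=-4\pi pR^2U$ and $n(m)=4\pi\mu R^2\Gamma$. Hence $\xi(m)=m$ gives
$$M=\eta W,\qquad \eta\equiv1-\gamma aU=\gamma b\Gamma-\alpha .$$
Put $H=ah$ and $G=bg$. Comparing the two derivatives of $U$ and of $\Gamma$, which cannot both vanish, and using $\xi(\mu)=-2\mu$, we obtain
$$h+g=\tfrac12\gamma W,\qquad \alpha a^2h+b^2g=2\alpha\eta/\gamma. \tag{4}$$
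Applying the commutator to $\ell$ and differentiating $aU+b\Gamma=1$ completes the system:
$$a_\ell=bg-\Gamma,\qquad b_\ell=U-ah,\qquad U_\ell=h\Gamma,\qquad \Gamma_\ell=-gU. \tag{5}$$
These steps can be reversed. Eqns (4) and (5), with $W=M/\eta$, are analytic near $a=0$ (where $\eta=1$) and near $b=0$ (where $\eta=-\alpha$). The zeros of $a$ and $b$ are simple, because
$$a_\ell=-\frac{c}{\gamma b}\ \ \text{at } a=0,\qquad b_\ell=\frac{\delta}{\gamma a}\ \ \text{at } b=0. \tag{6}$$

A *sector* is a maximal $\ell$-interval on which $ab\neq0$. It is covered by one comoving chart, with $\xi=t\partial_t+r\partial_r$ and $d\ell=ab\,d\ln|z|$. The usual velocity function is $V=|b/a|$. Let a prime denote $d/d\tau$, where $\tau=\gamma^{-1}\ln|z|$, and set
$$\omega=\tfrac14\gamma^2a^2W,\qquad Q=-\gamma b^2g/\alpha .$$
Eqns (3)–(5) give
$$(\ln|a|)'=-\alpha Q-\alpha-\eta,\qquad (\ln|b|)'=1-3\eta-Q,\qquad (\ln W)'=\gamma Q+2(\alpha+\eta).$$
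We thus arrive at the system used in the rest of the paper:
$$\begin{gathered}\omega'=cQ\omega,\qquad \eta'=-\gamma Q\eta-P(\eta),\qquad V'=(\gamma-2\eta-cQ)V,\\ Q=\kappa(\omega-\eta),\qquad \kappa=\frac{2V^2}{V^2-\alpha},\qquad P(\eta)=(\alpha+\eta)(3\eta-1).\end{gathered} \tag{7}$$
Since $\mu t^2\propto\omega^{\gamma/c}$, the variable $\omega$ measures the density at fixed time. The other quantities are recovered from
$$A\equiv\gamma^2a^2=4\omega\eta+\frac{(\alpha+\eta)^2}{V^2}-(1-\eta)^2>0,\quad W=\frac{4\omega}{A},\quad U^2=\frac{(1-\eta)^2}{A},\quad \Gamma^2=\frac{(\alpha+\eta)^2}{V^2A}. \tag{8}$$
The Friedmann solution is $\omega=\eta=1/3$. The static solution of Misner & Zapolsky (1964) is $\eta=1$, $\omega V^2=\alpha$. The Kantowski-Sachs solution is $\omega=\eta=-\alpha$. It satisfies $\omega>0$ and $A>0$ only for $\alpha<-1/3$, so the unphysical Kantowski-Sachs families do not appear below.

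Direct differentiation gives
$$(\ln\omega V)'=\gamma-2\eta,\qquad (\ln A)'=-2(\alpha Q+\alpha+\eta), \tag{9}$$
$$(\ln|\Gamma|)'=\frac{\alpha Q(1-\eta)}{\alpha+\eta},\quad (\ln|U|)'=\frac{(Q+2\eta)(\alpha+\eta)}{1-\eta},\quad (\ln|M|)'=\frac{(1-\eta)(\alpha+\eta)}{\eta}. \tag{10}$$
The functions $\Theta=|\omega/\eta|^cV^2$ and $\Pi=V^\gamma|\eta|^{-c}$ satisfy
$$\begin{aligned}(\ln\Theta)'&=\Delta(\eta)/\eta,&\Delta(\eta)&=-\delta\eta^2+(1+6\alpha-3\alpha^2)\eta-\alpha c,\\ (\ln\Pi)'&=-\Phi(\eta)/\eta,&\Phi(\eta)&=(5\alpha-1)\eta^2-2\alpha(3-\alpha)\eta+\alpha c.\end{aligned} \tag{11}$$

### 2.2 The possible asymptotic states

An *arc* is a maximal interval of a sector on which $V^2\ne\alpha$. It is *supersonic* if $\kappa>0$ and *subsonic* if $\kappa<0$. For $\alpha<0$ every arc is supersonic, with $0<\kappa<2$. Each arc has a *forward* end (increasing $\tau$) and a *backward* end. Let $\alpha_0\approx-0.2956$ be the real root of $\alpha^3-\alpha^2+3\alpha+1$.

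**Theorem 1.** *Let $-1<\alpha<1$, with $\alpha\neq0,-1/3$. At each end of each arc, $(\omega,\eta,V)$ has one of the limits in the table. Every row occurs throughout the stated range of $\alpha$. In row 8, $\Phi(\eta_*)=0$ and $V_*=|\alpha+\eta_*|/|1-\eta_*|$. In rows 1–3, $0<\omega_0<\infty$.*

| Row | Type | Limit | Range | End |
|---|---|---|---|---|
| 1 | sonic point | $(\omega_0,\eta_0,\sqrt\alpha)$ | $\alpha>0$ | either |
| 2 | regular centre | $(\omega_0,\frac13,0)$ | all | $\delta\tau\to-\infty$ |
| 3 | zero of $b$ | $(\omega_0,-\alpha,0)$ | all | $\delta\tau\to-\infty$ |
| 4 | Friedmann | $(\frac13,\frac13,\infty)$ | all | $\delta\tau\to+\infty$ |
| 5 | Kantowski-Sachs | $(-\alpha,-\alpha,\infty)$ | $\alpha<-\frac13$ | backward |
| 6 | zero of $a$ (quasi-static) | $(0,1,\infty)$ | all | forward |
| 7 | exactly static | $(\infty,1,0)$ | $\alpha>0$ | backward |
| 8a | constant velocity | $(0,\eta_*,V_*)$, $\eta_*>1$ | $\alpha>\frac15$ | forward |
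| 8b | | $(0,\eta_*,V_*)$, $\eta_*<0$ | $0<\alpha<\frac15$ | backward |
| 8c | | $(0,\eta_*,V_*)$, $-\alpha<\eta_*<1$ | $\alpha\le\alpha_0$ | forward |
| 9a | dispersal with $V\to1$ | $(0,+\infty,1)$ | $\alpha>\frac15$ | forward |
| 9b | | $(0,-\infty,1)$ | $\alpha\ge\frac15$ | backward |
| 10a | singularity, $m>0$ | $(\infty,+\infty,\infty)$ | $\alpha>-\frac13$ | backward |
| 10b | | $(\infty,+\infty,1)$ | $\alpha<-\frac13$ | backward |
| 11a | singularity, $m<0$ | $(\infty,-\infty,1)$ | $\alpha<-\frac13$ | forward |
| 11b | | $(\infty,-\infty,0)$ | $-\frac13<\alpha\le-\frac17$ | forward |
| 11c | | $(\infty,\frac{\alpha c}{1+7\alpha},0)$ | $-\frac17<\alpha<0$ | forward |

Rows 8a and 9a are the two asymptotically Minkowski families of Carr (2000). The proof occupies the rest of this subsection and Sections 2.3–2.6. It begins with the comparison principle for planar competitive systems (cf. Hirsch 1982), which applies here whatever $V$ does.

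**Lemma.** *Let $s>0$ and $\varepsilon=\operatorname{sign}\kappa$. As $\varepsilon\tau$ increases, an arc cannot leave the quadrant $\eta\le s\le\omega$ if $\varepsilon P(s)\ge0$, nor the quadrant $\omega\le s\le\eta$ if $\varepsilon P(s)\le0$. Unless $\omega\equiv\eta$, the function $f=\omega-\eta$ has at most one zero on the arc. Beyond that zero, $f$ does not tend to $0$.*

*Proof.* We have $\varepsilon\omega'=c|\kappa|f\omega$ and $\varepsilon\eta'=-\gamma|\kappa|f\eta-\varepsilon P(\eta)$. Under the stated conditions, this vector does not point outwards on either edge of the quadrant. Now suppose $\omega=\eta=s$ at some point. If $P(s)=0$, uniqueness gives $\omega\equiv\eta\equiv s$. Otherwise $f'=P(s)\ne0$ there, and the arc enters the corresponding quadrant. In it, $\omega$ moves monotonically away from $s$ and $|f|\ge|\omega-s|$. ∎

So near each end $Q$ has a fixed sign and $\omega$ has a limit in $[0,\infty]$. The limit is finite and positive exactly when $\int|Q|\,d\tau<\infty$. The sign of $\eta$ is also fixed near each end, because $\eta'=\alpha$ at $\eta=0$.

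We use two standard facts. First, a bounded solution of $dy/d\sigma=F(y)+o(1)$ on a half-line converges to a zero of $F$ if these zeros are isolated. Second, if the limit set of a bounded orbit lies in an invariant topological interval with finitely many rest points, then the orbit converges to one of them. This holds because limit sets are connected and internally chain recurrent (Conley 1978).

A dot will denote $-d/d\tau$. Put $x=1/\eta$ and $j=\kappa(1-\omega x)$, and let $\sigma$ increase towards the end in question, with $d\sigma=|\eta\,d\tau|$. Then
$$\pm(\ln\omega)_\sigma=-cj,\quad \pm(\ln|x|)_\sigma=(1+\alpha x)(3-x)-\gamma j,\quad \pm(\ln V)_\sigma=\gamma x-2+cj. \tag{12}$$
The upper sign applies at forward ends with $\eta>0$ and at backward ends with $\eta<0$.

Finally, the curve $\mathcal C$ given by $\omega=0$, $V=|\alpha+\eta|/|1-\eta|$ is invariant and has $A=0$. On it,
$$\eta'=\frac{(\alpha+\eta)(\eta-1)\Phi(\eta)}{(\alpha+\eta)^2-\alpha(1-\eta)^2}. \tag{13}$$

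### 2.3 Ends with finite density

Suppose $\omega\to\omega_0\in(0,\infty)$. The function $Z=\eta\omega^{\gamma/c}$ obeys $Z'=-P(\eta)\omega^{\gamma/c}$. If $\eta$ were unbounded, this would force $\eta\to-\infty$ at a forward end, or $\eta\to+\infty$ at a backward end, with $\int|\eta|\,d\tau=\infty$. Eqn (9) would then give $V\to\infty$. Hence $|Q|\ge|\eta|$ eventually, contradicting the integrability of $Q$. So $\eta$ is bounded.

If the end is at finite $\tau$, then $\eta$ and $V$ have finite limits with $V>0$. The arc can stop there only if $V^2=\alpha$, which is row 1.

Otherwise the equation for $Z$ gives $\eta\to1/3$ or $\eta\to-\alpha$. By eqn (9), $\tau^{-1}\ln V$ tends to $\delta/3$ or $\delta$ respectively. If $V\to0$ we have rows 2 and 3. If $V\to\infty$, integrability of $Q$ requires $\omega_0=\lim\eta$, giving rows 4 and 5. In row 5, $A\to-c\delta$, so $\alpha<-1/3$.

In row 2, eqn (8) gives $M\to0$, $U\to0$ and $\Gamma^2\to1$, as at a regular centre. In row 3, $V$ and $\alpha+\eta$ decay exponentially, so $a$ and $W$ have finite non-zero limits. The solution therefore reaches a zero of $b$ at finite $\ell$, and eqn (5) continues it analytically.

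### 2.4 Ends with infinite density

Suppose $\omega\to\infty$. There are five cases.

**(a) $\eta>\omega$.** On a subsonic arc this would be a forward end. But there $\eta'<0$ for $\eta>1/3$, so $\eta$ could not diverge. Hence it is a backward supersonic end. Also $\sigma\to\infty$, because $\kappa<2$ if $\alpha<0$, and by eqn (9) if $\alpha>0$. With $y=\omega/\eta\in(0,1)$,
$$(\ln y)_\sigma=2\kappa(1-y)-3+o(1),\quad (\ln V)_\sigma=2-c\kappa(1-y)+o(1),\quad (\ln\Theta)_\sigma=\delta+o(1).$$
If $\delta>0$, then $\Theta\to\infty$, so $V\to\infty$ and $y\to1/4$. If $\delta<0$, then $\Theta\to0$. The second equation keeps $V$ away from $0$, so $y\to0$, and the same equation then gives $V\to1$. These are rows 10a and 10b. In both, $\eta$ grows exponentially in $\sigma$. Thus the density diverges at finite $z$, and $M\to\infty$ by eqn (10).

**(b) $\eta<\omega$, $\alpha>0$, supersonic.** This is a forward end, and we show that it cannot occur. If $\eta>0$, then $\eta$ is bounded and eventually $\omega'\ge c\omega^2$. So $\tau$ is bounded, and eqn (9) bounds $\omega$.

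If $\eta<0$, the conditions $A>0$ and $V^2>\alpha$ imply
$$|\eta|>\alpha+\sqrt\alpha,\qquad V<1,\qquad \omega<|\eta|/(4\alpha). \tag{14}$$
Then $\eta\to-\infty$ and $\Theta$ is bounded. Eqn (11) gives $\int|\eta|\,d\tau<\infty$, and eqn (9) again bounds $\omega$.

**(c) $\eta<\omega$, subsonic.** This is a backward end. Put $q=-Q>0$ and $\rho=\omega V^2$, so that $\int q\,d\tau=\infty$ and
$$\dot\eta=P-\gamma q\eta,\qquad (\ln\rho)^{\cdot}=4\eta-2\gamma-cq,\qquad q=\frac{2(\rho-\eta V^2)}{\alpha-V^2}.$$
If $\eta\le1/3$ at some point, it stays so and is bounded below. Then $\rho$ decays exponentially, $V\to0$, and $q=O(\rho)$ is integrable. This is a contradiction, so $\eta>1/3$.

We next bound $\eta$ and $w=\rho/\eta$, using
$$(\ln w)^{\cdot}=\eta-1-5\alpha+\frac\alpha\eta+2\alpha q,\qquad \frac q\eta=\frac{2(w-V^2)}{\alpha-V^2}.$$
If $w\ge9$, then $q\ge18\eta/\alpha$. In that case $w$ increases and $(\ln\eta)^{\cdot}\le-q/2$, which would drive $\eta$ to zero. Therefore $w<9$.

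Where $\eta\ge7$ we have $(\ln w)^{\cdot}\ge2\alpha q$, so $\eta$ cannot remain above $7$. At a maximum $\eta_1>7$ we have $q=P/(\gamma\eta)>\eta$, so $w>\alpha/2$. During the return to $\eta=7$ we have $(\ln\eta)^{\cdot}\ge-\gamma q$, so $w$ grows by a factor of at least $(\eta_1/7)^{2\alpha/\gamma}$. This bounds $\eta_1$.

Thus $\eta$, $\rho$ and $q$ are bounded, $V\to0$ and $\tau\to-\infty$. Consider
$$L=M\,(W|b|^\gamma)^{-\gamma/\delta},\qquad (\ln L)'=\alpha(1-\eta)^2/\eta .$$
By eqn (8), $L$ is comparable to $\rho^{2\alpha/\delta}$. If $L\to0$, then $\rho\to0$ and hence $\eta\to1/3$. So $\rho$ decays exponentially and $q$ is integrable, a contradiction. Therefore $\int(1-\eta)^2d\tau<\infty$. Since $\dot\eta$ and $\ddot\eta$ are bounded, $\eta\to1$ and $\dot\eta\to0$, which gives $\rho\to\alpha$.

At the rest point $(\eta,\rho,V)=(1,\alpha,0)$, the backward flow has exponent $-c$ in the $V$ direction. Its $(\eta,\rho)$ block has trace $\delta>0$ and determinant $2(1+6\alpha+\alpha^2)>0$. The stable manifold is therefore one-dimensional, and it is the static solution. This is row 7.

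**(d) $0<\eta<\omega$, $\alpha<0$.** This is a forward end, and it too cannot occur. Here $\eta$ is bounded and $Q\le2\rho/|\alpha|$. If $\tau$ were bounded, eqn (9) would give $\rho\to0$, making $Q$ integrable. So $\tau\to\infty$.

Let $I$ be the open interval between $1/3$ and $-\alpha$. Outside $I$ we have $\eta'\le-\gamma Q\eta$, so $\eta$ cannot stay above $I$. If it fell below $I$, it would reach zero. Hence eventually $\eta\in I$. Now
$$(\ln\rho^\gamma\eta^{-c})'=(1-\eta)\,[(1+7\alpha)\eta-\alpha c]/\eta .$$
The square bracket equals $\gamma\delta/3$ at $\eta=1/3$ and $-2\alpha\delta$ at $\eta=-\alpha$. It thus has the sign of $\delta$ on the closure of $I$. If $\delta<0$, then $\rho$ decays exponentially and $Q$ is integrable. If $\delta>0$, then $\rho\to\infty$, so $Q\to\infty$ and $\eta'\to-\infty$. Both are impossible.

**(e) $\eta<0$, $\alpha<0$.** This is a forward end. Eqn (8) gives $V<1$ and $4\rho|\eta|<(\alpha+\eta)^2$. Hence $\eta'\le\alpha c/2+O(\eta)<0$ near $\eta=0$, so $x$ is bounded. Moreover
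$$(1+\alpha x)^2/\Gamma^2=(1+\alpha x)^2+4w-V^2(1-x)^2,\qquad j=\frac{2(V^2-w)}{V^2-\alpha}.$$
So $(x,w,V)$ follows a bounded orbit of a smooth system obtained from eqn (12), and $\sigma\to\infty$.

By eqn (10), $(\ln|\Gamma|)'\ge|\alpha|Q$, so $|\Gamma|\to\infty$. Also $xV^2=w/\omega\to0$. The limit set therefore lies in the union of two invariant curves on which $\Gamma^{-2}=0$. They meet at $x=V=0$, and on them
$$(\ln V)_\sigma=-\frac{\delta(1-V^2)}{2(V^2-\alpha)}\quad(x=0),\qquad (\ln|x|)_\sigma=-\frac{(1+\alpha x)(1+7\alpha-\alpha cx)}{2\alpha}\quad(V=0).$$
The orbit converges to one of three rest points.

- At $(x,V)=(0,1)$ we have $w=0$ and $(\ln|w|)_\sigma=\delta/c$. Convergence requires $\delta<0$.
- At $(0,0)$, convergence requires $\delta>0$ and $1+7\alpha\le0$.
- The point $V=0$, $x=(1+7\alpha)/(\alpha c)$ has $x<0$ only for $\alpha>-1/7$.

These are rows 11a–11c. In row 11b with $\alpha<-1/7$, $|\eta|$ grows exponentially in $\sigma$, so the singularity lies at finite $z$.

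### 2.5 Ends with vanishing density

Suppose $\omega\to0$. There are four cases.

**(a) Subsonic.** At a forward end, eventually $(\ln V)'\ge c|Q|$, which contradicts $V<\sqrt\alpha$. At a backward end, $\eta>\omega$ and $Q>0$. If $\eta$ ever exceeds $1$, it stays above $1$ and $(\ln V)^{\cdot}\ge cQ$, giving the same contradiction. Otherwise $(\ln A)^{\cdot}\ge2\alpha(1+Q)$. Then $V^2=O(1/A)$ tends to zero at least exponentially, and $Q=O(V^2)$ is integrable. So this case does not occur.

**(b) Supersonic and backward.** Here $\eta<\omega$. First let $\alpha<0$. If $\eta>0$, then $\eta\to0$. If $\eta<0$, then $V<1$ and $(\ln\Pi)^{\cdot}=\Phi/\eta\ge C(1+|\eta|)$ for some $C>0$. Since $Q\le2(\omega+|\eta|)$ is not integrable, $\Pi\to\infty$, and again $\eta\to0$. In both cases $Q$ is bounded, the $\tau$-interval is infinite, and $\dot\eta\to-\alpha\ne0$. This is impossible.

Now let $\alpha>0$. The conditions $A>0$ and $V^2>\alpha$ exclude $\eta\to0$. So $\eta<0$ and eqn (14) holds. Since $\dot V>0$ when $V$ is near $\sqrt\alpha$, $\kappa$ is bounded and $\sigma\to\infty$. By eqn (10), $(\ln|\Gamma|)^{\cdot}\ge\alpha Q$, so $\Gamma^{-2}\to0$. The limit set of $(\omega,x,V)$ therefore lies in $\mathcal C$.

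The orbit converges either to a negative root of $\Phi$ or to $x=0$, $V=1$. A negative root exists only for $\alpha<1/5$. The second limit has $(\ln|x|)_\sigma\to(1-5\alpha)/c$, and so needs $\alpha\ge1/5$. These are rows 8b and 9b.

**(c) Supersonic and forward, $\alpha>0$.** Here $\eta>\omega$. We have
$$(\ln V)'=\gamma-2\omega+(c\kappa-2)(\eta-\omega),$$
and $c\kappa\ge2$ for $V\le1$. So eventually $V$ increases whenever $V\le1$. It cannot stay below a constant less than $1$, since $Q$ is not integrable. Thus $\liminf V\ge1$, $\kappa$ is bounded and $\sigma\to\infty$. Eqn (8) then gives $x\le2/c+o(1)$. On this range,
$$(\ln\Pi)_\sigma=-\phi(x),\qquad \phi(x)=x^2\Phi(1/x)=\alpha cx^2-2\alpha(3-\alpha)x+5\alpha-1,$$
and $\phi$ is strictly decreasing.

We claim that $\Pi$ has a limit in $[0,\infty]$. For $\alpha\le1/5$ it is increasing. For $\alpha>1/5$, $\phi$ has a single zero $x_*=1/\eta_*<1$ in the range. Let $\kappa_*$ and $\Pi_*$ be the values at the corresponding rest point of $\mathcal C$.

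At a local maximum of $\Pi$ we have $x=x_*$ and $x_\sigma\le0$. So $j\ge\kappa_*$, and since $\kappa$ decreases with $V$, this gives $\Pi<\Pi_*$. At a local minimum, $j\le\kappa_*$, which gives $\Pi\ge\Pi_*-o(1)$. Thus $\Pi$ is either eventually monotone or tends to $\Pi_*$, and the claim follows. There are three possibilities.

- If $\Pi\to\infty$, then $V\to\infty$, and $A>0$ forces $\eta\to1$. This is row 6.
- If $\Pi\to0$, then $\alpha>1/5$ and $x\to0$. Eqn (12) gives $V\to1$. This is row 9a.
- If the limit is finite and positive, then $V$ is bounded, because large $V$ forces $x\approx1$. So $x$ is bounded away from $0$. Since $\int\phi\,d\sigma$ converges and $x_\sigma$ is bounded, $\phi(x)\to0$. Hence $\alpha>1/5$ and $x\to x_*$. Then $V$ converges, and eqn (12) identifies its limit as $V_*$. This is row 8a.

**(d) Forward, $\alpha<0$.** Again $\eta>\omega$. We have $\eta'\le(\eta-1)[(2\alpha-1)\eta-\alpha]$, which is negative for $\eta>1$. So $\eta$ and $Q$ are bounded and $\tau\to\infty$. Since $\eta'>0$ at $\eta=-\alpha$, the sign of $\alpha+\eta$ is eventually fixed.

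Suppose $\eta<-\alpha$ eventually. Since $Q+2\eta>0$, eqn (10) shows that $|U|$ decreases and that $(\ln|\Gamma|)'\le-|Q|$. So $\Gamma\to0$, while $A$ is bounded below and hence $M\to0$. This contradicts $M=1+U^2-\Gamma^2$.

Hence $\eta>-\alpha$ eventually, and eqn (9) gives $A\to0$. In the bounded variables $(\omega,\eta,\kappa)$ the system is polynomial, since $\kappa'=\kappa(2-\kappa)V'/V$. The limit set lies in the closure of $\mathcal C$, so the orbit converges to a rest point of eqn (13). The point $\eta=-\alpha$, $V=0$ is excluded, because $V$ would decay exponentially and $Q$ would be integrable. The point $\eta=1$ is row 6.

It remains to locate the roots of $\Phi$. We have $\Phi(1)=\alpha^2-1<0$ and $\Phi(-\alpha)=\alpha\gamma\delta$, and the discriminant is $4\alpha(\alpha^3-\alpha^2+3\alpha+1)$. The vertex lies below $1$, and lies above $-\alpha$ when $\delta>0$. So there is no root with $\eta\ge1$. The interval $(-\alpha,1)$ contains one root for $\alpha<-1/3$, two for $-1/3<\alpha<\alpha_0$, a double root at $\alpha_0$, and none for $\alpha>\alpha_0$. This is row 8c.

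In row 6, the exponents of $(\omega,\eta-1,1/V)$ are $-2c,-c,-c$, so convergence is exponential. Then $b$ and $W$ have finite non-zero limits. The solution reaches a zero of $a$ at finite $\ell$, and eqn (5) continues it analytically.

### 2.6 Existence of each type

The exact solutions realize rows 1, 2, 4, 5 and 7. Initial data for eqn (5) at $b=0$ or $a=0$ realize rows 3 and 6.

At each rest point in row 8, the invariant surfaces $\omega=0$ and $\Gamma^{-2}=0$ meet transversally. By eqns (7) and (10), both $\omega$ and $\Gamma^{-2}$ have negative exponents towards the end. The stable manifold therefore contains orbits on which both are positive. For $-1/3<\alpha<\alpha_0$, eqn (13) shows that the smaller root of $\Phi$ also attracts along $\mathcal C$. It is then a sink, and gives the two-parameter family mentioned in Section 1.

Rows 9a, 10a and 10b are sinks of eqn (12) on the boundary of the region $A>0$. Their exponents are:

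- row 9a, in $(\omega,x,V)$: $\;-2,\ (1-5\alpha)/c,\ -4\alpha/c$;
- row 10a, in $(x,y,V^{-2})$: $\;-3c/2,\ -1,\ -\delta$;
- row 10b, in $(x,y,V)$: $\;-(1-5\alpha)/c,\ \delta/c,\ 4\alpha/c$.

Finally, take a supersonic point with $\eta<0$. If $\alpha\ge1/5$, $\eta$ stays negative in the backward direction and $V$ cannot approach $\sqrt\alpha$, so the end must be row 9b. If $\alpha<0$, $\eta$ stays negative in the forward direction, so the end must be the appropriate one of rows 11a–11c. This completes the proof of Theorem 1. ∎

### 2.7 Sonic points and global structure

By a *solution* we now mean a continuous chain of arcs, joined at isolated sonic points or at zeros of $ab$. At a sonic end,
$$[(V^2-\alpha)^2]'\to-8c\alpha^2(\omega_0-\eta_0).$$
Two arcs can therefore be joined there only if $\omega_0=\eta_0=s$. We call such a point *regular*.

The local structure is well known (Bogoyavlensky 1977, Bicknell & Henriksen 1978, Ori & Piran 1990). With $D=1/\kappa$ and $d\tau=D\,d\theta$, the system is smooth and
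$$f_\theta=(c\omega+\gamma\eta)f+PD,\qquad D_\theta=(1-2D)\,[(\gamma-2\eta)D-cf]. \tag{15}$$
Regular sonic points form a line of rest points. At such a point, the matrix of eqn (15) has trace $\gamma$ and determinant $\Delta(s)$.

At a regular sonic point $\alpha A=\delta s^2+4\alpha s-\alpha c$. So $A>0$ means $s>s_0$, where $s_0\in(0,1/3)$ is the positive root. Put $k=1+10\alpha-3\alpha^2$, so that $\Delta+\alpha A=ks-2\alpha c$. At $s=2\alpha c/k$ one finds
$$\alpha A=\alpha c^2\delta(4\alpha-k)/k^2<0 .$$
Hence $s_0>2\alpha c/k$ and $\Delta(s_0)>0$. Since $\Delta$ is concave and $\Delta(1)=2\alpha c$, it is positive on $[s_0,s_+)$, where $s_+>1$ is its larger root. On this range the sonic line is normally repelling as $\theta$ increases.

**Theorem 2.** *(i) For $\alpha>0$, no supersonic arc has regular sonic points at both ends. (ii) A solution has at most four sectors if $\alpha>-1/3$, and at most two if $\alpha<-1/3$. (iii) For $\alpha>0$, the flow changes between subsonic and supersonic at most twice in a sector, and at most four times in all.*

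*Proof.* (i) Suppose there is such an arc, with forward end $s$. This end is reached as $\theta\to+\infty$, so $s\ge s_+$. The arc is not Friedmann, since $V$ is monotone in that solution. By the Lemma, $f$ has no zero.

If $f>0$, then $\eta<\omega<s$ while $\eta'<0$ for $\eta>1/3$, so $\eta$ cannot tend to $s$. If $f<0$, then $\omega$ decreases to $s$, so $\eta>\omega>s_+$ on the whole arc. By eqn (11), $\Theta$ strictly decreases. But $\Theta=\alpha$ at both ends, a contradiction.

(ii) Call a sector *interior* if it has a neighbour on both sides. For $\delta<0$, rows 3 and 6 are both forward ends, so there are no interior sectors. For $\delta>0$, an interior sector runs from a zero of $b$ to a zero of $a$. With five sectors there would be three consecutive interior ones, sharing one zero of each kind. It suffices to exclude one kind.

Let $\alpha>0$. An interior sector starts subsonically, and at $\eta=-\alpha$ it has $\eta'=\gamma\alpha Q<0$. To reach a regular sonic point, it must therefore have $\gamma b\Gamma=\alpha+\eta>0$ near its start. At a zero of $b$ we have $M=-\alpha W<0$, so $\Gamma\ne0$ and $b\Gamma$ changes sign. Thus two interior sectors cannot share a zero of $b$.

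Let $-1/3<\alpha<0$. At $\eta=1$ we have $\eta'=-\gamma(Q+2)<0$. An interior sector starts at $\eta=-\alpha<1$, so it has $\gamma aU=1-\eta>0$ throughout. If two such sectors shared a zero of $a$, then $U$ would vanish there with $U_\ell a_\ell\ge0$. But at that point $h=\gamma W/2-2\alpha/(\gamma b^2)>0$ and $\Gamma=1/b$. Eqns (5) and (6) then give $U_\ell a_\ell<0$, a contradiction.

(iii) By (i), the points of a sector with $V^2\le\alpha$ form an interval. So there are at most two changes in a sector, and at most one if it starts at a zero of $b$. By the proof of (ii), there is at most one zero of $a$. On each side of it, or in the whole solution if there is none, lies either a single sector or two sectors meeting at a zero of $b$. Each side contributes at most two changes. ∎

## 3 Cosmological Applications

Both applications concern row 4. Put $\nu=V^{-2}$ and $X=(\omega-\frac13,\eta-\frac13)$. The linearization of eqn (7) at $\nu=0$, $X=0$ is diagonalizable. It has exponent $-2\delta/3$ in the $\nu$ direction and along $X\propto(c,2\gamma)$, and exponent $c$ along $X\propto(-2,1)$. Eqn (8) gives
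$$\Gamma^{-2}=1+\frac{12}{\delta^2}\,\frac{X_1+2X_2}{\nu}+o(1) \tag{16}$$
whenever $X=O(\nu)$. The asymptotic energy is $E=\lim\frac12(\Gamma^2-1)$.

### 3.1 Self-similar voids

For $\alpha>0$, the stable manifold of row 4 is two-dimensional with a star node, so its orbits are labelled by $\lim X_1/\nu$. By eqn (16) there is exactly one orbit for each $E>0$, and near infinity it has $\eta<\omega<1/3$. These are the underdense solutions.

**Theorem 3.** *For every $0<\alpha<1$ and every $E>0$, the asymptotically Friedmann solution extends through exactly one sonic point to a regular centre. The functions $\omega,\eta,V$ are $C^1$ across the sonic point. The mass is positive, and the density at fixed $t$ increases strictly outwards.*

*Proof.* Consider first the exterior. Since $f\to0$ at the forward end, the Lemma gives $f>0$ on the whole arc. Also $\eta$ cannot vanish, because $A>0$ would then require $V<\alpha$. Thus $0<\eta<\omega<1/3$, and by Theorem 1 the backward end is sonic. It is regular: otherwise $V'\to-\infty$, which is incompatible with $V>\sqrt\alpha$ just outside. So the exterior ends at some $s\in(s_0,1/3)$.

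Now consider the interior. Each rest point $(\omega_0,1/3,0)$ with $0<\omega_0<1/3$ has transverse exponents $\delta/3$ and $-\delta$. It therefore emits one orbit with $V>0$, which depends continuously on $\omega_0$. Initially $f<0$ and $Q>0$.

While $Q>0$ we have $\eta'<0$ for $\eta\ge1/3$, which forces $\eta<1/3$. At a first zero of $f$ we would have $f'=P<0$, which is impossible. Hence $\omega_0<\omega<\eta<1/3$ on the whole arc. By Theorem 1 the forward end is sonic. It is regular, since otherwise $V'\to-\infty$ while $V$ approaches $\sqrt\alpha$ from below. Call it $s(\omega_0)\in(s_0,1/3]$. The sonic line is normally attracting there as $\theta\to-\infty$, so $s(\omega_0)$ is continuous.

Since $s(\omega_0)>\omega_0$, we have $s\to1/3$ as $\omega_0\to1/3$. By eqn (10), $(\ln|\Gamma|)'\ge2\alpha Q/\delta$. At the sonic point, therefore,
$$|\Gamma|\ge(s_0/\omega_0)^{2\alpha/(c\delta)} .$$
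As $\omega_0\to0$, this forces $A\to0$ there, and so $s\to s_0$. Hence $s(\omega_0)$ takes every value in $(s_0,1/3)$, and every exterior can be matched to an interior.

On both arcs $Q=f/D>0$, and the sonic point is reached as $\theta\to-\infty$. Eqn (15) gives a Riccati equation for $Q$ whose limiting form is
$$Q_\theta=cQ^2+(4s-\gamma)Q+P(s).$$
Since $P(s)<0$, the right-hand side has exactly one positive root, and $Q$ tends to it from both sides. So the matched solution is $C^1$, with $Q>0$ everywhere. ∎

### 3.2 Black holes in an accelerating universe

Let $\alpha<-1/3$, and put $\chi=-3c/(2\delta)>1$. Near row 4,
$$\nu\,\frac{dX}{d\nu}=\Lambda X+N,\qquad N=O\big((\nu+|X|)|X|\big),$$
where $\Lambda$ has eigenvalues $1$ and $\chi$. For each real $B$, the equation
$$X=B\nu^\chi(-2,1)+\int_0^\nu(\nu/\nu_1)^{\Lambda}N\,\frac{d\nu_1}{\nu_1}$$
is a contraction in the norm $\sup|X|/\nu^\chi$ on a short interval. Its solution depends continuously on $B$, and is Friedmann for $B=0$. By eqn (16), $\Gamma^2\to1$, so there is no solid angle deficit. These are the properly asymptotically Friedmann solutions of Harada et al. (2008).

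A surface with $V=1$ is a similarity horizon. On it, eqn (7) gives
$$V'=\gamma-2\omega. \tag{17}$$

**Theorem 4.** *Let $-1<\alpha<-1/3$. Every solution with $B<0$ has one similarity horizon and ends in a naked singularity of negative mass. Every solution with sufficiently small $B>0$ has exactly two similarity horizons. The inner one is the event horizon of a black hole, and its radius is proportional to time.*

*Proof.* For $B<0$, the Lemma keeps the solution in $\eta\le1/3\le\omega$. Since $\eta'<0$ for $0\le\eta<1/3$, the only forward end allowed by Theorem 1 is row 11a. Near it $\eta<0$, so $V<1$. As $\gamma<2/3$, eqn (17) shows that $V=1$ is crossed only once. No second horizon hides the singularity.

For $B>0$, the solution stays in $\omega\le1/3\le\eta$. Fix a small $\epsilon>0$. If $B$ is small enough, the solution follows the Friedmann one until $V=\epsilon$. It crosses $V=1$ once on the way, and arrives with $|X|<\epsilon$.

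Let $\eta_1=(\frac13-\alpha)/2$. While $\eta\le\eta_1$ we have $\eta'\ge-P>0$ and $(\ln V)'\le\delta/3+O(V^2)$. So $V$ decays exponentially and $\omega$ changes by $O(\epsilon^2)$. Thus $\eta$ reaches $\eta_1$ with $V\le\epsilon$ and $\omega=\frac13+O(\epsilon)$.

To pass through the zero of $b$, put $J=1/(\gamma a\Gamma)$, so that $V^2=J^2(\alpha+\eta)^2$. With $K=2J^2(\omega-\eta)/(V^2-\alpha)$, the equations become
$$\frac{d\omega}{d\eta}=-\frac{c(\alpha+\eta)K\omega}{3\eta-1+\gamma\eta(\alpha+\eta)K},\qquad \frac{dJ}{d\eta}=-J\,\frac{1+[\gamma\eta-c(\alpha+\eta)]K}{3\eta-1+\gamma\eta(\alpha+\eta)K}.$$
They are analytic near $J=0$ for $\eta_1\le\eta\le2$, and $J=0$, $\omega=1/3$ is a solution. By continuous dependence, our solution crosses $b=0$ at $\eta=-\alpha$. It reaches $\eta=2$ with $V=O(\epsilon)$ and $\omega=\frac13+O(\epsilon)$, moving backward in a second sector.

Since $\eta'<0$ at $\eta=1$, it keeps $\eta>1$ from then on. By Theorem 1 it ends in row 10b. Along the way $\omega$ increases whenever $\omega<\eta$, so $\omega>\gamma/2$ throughout. By eqn (17), $V=1$ can then be crossed at most once. It must be crossed, because $V\le1$ and $\eta>1$ imply $U^2<\Gamma^2$ and hence $M<1$, whereas $M\to\infty$.

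Choose the time orientation with $a>0$, so that the exterior expands. Then $\tau$ decreases along the flow lines. Beyond the inner horizon the surfaces of constant $\ell$ are spacelike, and every future-directed causal curve crosses them towards the singularity. Near the singularity $U<0$ and $M>1$, so the spheres there are trapped. Outside the inner horizon, outgoing light rays cross the surfaces of constant $\ell$ and escape to the Friedmann region. The inner horizon is therefore an event horizon. It lies at fixed $\ell$, so by eqn (2) its radius is proportional to the proper time of the comoving observers at $b=0$. ∎
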